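\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Hidden states and the drift condition]{Wishart processes obey the drift condition of their hidden state in dimension $d>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Summing the matrix squares of $\delta$ independent copies of a Gaussian process $Z$ in $\re^d$ gives a positive semidefinite process whose Laplace transforms make sense for every real $\delta\ge0$. We ask for which $\delta$ they define a process, when $Z$ is stationary with a regular spectral density. In dimension $d>1$, non-integer values occur if and only if $Z$ is a linear image of a finite-dimensional Ornstein--Uhlenbeck process. If such a $Z$ is not differentiable, the possible values are exactly $\{0,1,\dots,R-2\}\cup[R-1,\infty)$, where $R$ is the least dimension of that process. In particular, the drift condition of a generic stationary affine Wishart process of any size is forced by the law of one $2\times2$ corner. Both characterizations fail for $d=1$.
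\end{abstract}

\maketitle

\section{Introduction}

Wishart processes arise from squaring Gaussian ones. If $Z^1,\dots,Z^\delta$ are independent copies of a centered Gaussian process $Z$ in $\re^d$, then $X_t=\sum_iZ^i_t(Z^i_t)^\top$ lives on the cone $S_d^+$ of positive semidefinite matrices, and
\begin{equation}\label{eq:LT}
\E\exp\Big(-\frac12\sum_{j=1}^n\tr(u_jX_{t_j})\Big)=\det(I+\mathbf GU)^{-\delta/2},\qquad u_j\in S_d^+.
\end{equation}
Here $\mathbf G$ is the covariance of $(Z_{t_1},\dots,Z_{t_n})$ and $U=\diag(u_1,\dots,u_n)$. For an Ornstein--Uhlenbeck process $Z$, Bru \cite{bru} showed that the degree $\delta$ need not be an integer. In this case $X$ is an affine process, with diffusion coefficient $\alpha$ and constant drift $b=\delta\alpha$. By Cuchiero, Filipovi\'c, Mayerhofer and Teichmann \cite{cfmt}, it exists on the whole cone exactly when
\begin{equation}\label{eq:drift}
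b\succeq(d-1)\alpha .
\end{equation}
This is a dynamic version of Gindikin's theorem \cite{gindikin}; see also \cite{gmm}.

Covariance models with memory use the same construction for non-Markovian $Z$. Examples are the generalised Wishart processes of Wilson and Ghahramani \cite{wg} and the models of \cite{ct,abijaber}, all with integer degree. To obtain real degrees one can write $Z=CY$, with a hidden Ornstein--Uhlenbeck process $Y$ in $\re^R$, and project an affine process on $S_R^+$. This requires $\delta\ge R-1$. For nondegenerate hidden processes in infinite dimension, Cox, Cuchiero and Khedher \cite{cck} show that only integers remain. But these restrictions concern the hidden process. Formula \eqref{eq:LT} involves only $d\times d$ matrices, and it may define a process when the hidden one does not exist.

For $d=1$ this does happen. The covariance $e^{-|t|}+e^{-2|t|}$ needs $R=2$ hidden variables, and its spectral density $f$ satisfies
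\begin{equation}\label{eq:example}
\frac{6}{f(\lambda)}=2+\lambda^2+\frac{\lambda^2}{\lambda^2+2}.
\end{equation}
The right side is the exponent of a killed symmetric L\'evy process. So the covariance is a Green function, and every $\delta\ge0$ is possible by Eisenbaum and Kaspi \cite{ek}.

We show that the situation is rigid for $d\ge2$. Let $Z$ be stationary, with a spectral density that is regular in the sense of Definition \ref{def:regular}. Then a single non-integer degree forces $Z$ to have a finite-dimensional hidden state (Theorem \ref{th:infinite}). If $Z$ is not differentiable, it also forces the drift condition of the smallest such state (Theorem \ref{th:main}). So in this case every process satisfying \eqref{eq:LT} is a finite sum of Gaussian squares or a linear image of an affine process. For $d\ge2$ independent components with the covariance above, the threshold is $2d-1$, although the marginal laws only require $d-1$. A comparable difference between the half-line and the matrix cones was found by Mayerhofer \cite{mayerhofer}, who excluded jumps of infinite variation for affine processes when $d\ge2$.

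In the scalar case the existence problem for \eqref{eq:LT} is the one studied by Vere-Jones \cite{vj}. The covariances that admit all degrees are known \cite{griffiths,bapat,ek}. Br\"and\'en \cite{branden}, building on Scott and Sokal \cite{ss}, showed that each non-integer degree fails for some covariance matrix designed for the purpose. Here the covariance is given, and the task is to extract such a matrix from it by exponential tilting. We do this with rapid rotations of $\re^d$, which is where $d\ge2$ enters.

\section{Notation and definition of the degree}

We write $S_d$ for the real symmetric $d\times d$ matrices and $S_d^{++}$ for the positive definite ones. The Fourier transform is $\hat N(\lambda)=\int e^{-i\lambda t}N(t)\,dt$, and $H^s$ is the Sobolev space on $\re$. The letter $c$ denotes varying constants. Put
\[
\Lambda_r=\mathbb N_0\cup[r-1,\infty),\qquad \Lambda_\infty=\mathbb N_0 .
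\]
Gindikin's theorem (\cite{gindikin}, \cite[Theorem VII.3.1]{fk}) says that $\det(I+u)^{-\delta/2}$ is the Laplace transform of a probability measure on $S_r^+$ if and only if $\delta\in\Lambda_r$.

\begin{definition}
A \emph{Wishart process of degree $\delta\ge0$ over $Z$} is an $S_d^+$-valued process satisfying \eqref{eq:LT} for all $n$ and all $t_1,\dots,t_n$. The set of degrees for which one exists is denoted by $\Delta(Z)$.
\end{definition}

No Markov property or path regularity is required, and clearly $\mathbb N_0\subset\Delta(Z)$. From now on $Z=(Z_t)_{t\in\re}$ is centered, Gaussian and stationary, with covariance
\[
G(t)=\E Z_tZ_0^\top=\frac1{2\pi}\int e^{i\lambda t}f(\lambda)\,d\lambda .
\]

\begin{definition}\label{def:regular}
$Z$ is \emph{regular of index $H>0$} if
\begin{enumerate}
\item $f$ is invertible almost everywhere and $q:=f^{-1}$ is locally integrable;
\item $f$ extends holomorphically to some sector $\{|\lambda|>\lambda_0,\ |\arg\lambda|<\vartheta\}$, and there $\lambda^{2H+1}f(\lambda)\to\Sigma\in S_d^{++}$ as $|\lambda|\to\infty$.
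\end{enumerate}
\end{definition}

Such a process is mean square differentiable exactly when $H>1$. We put $s=H+\frac12$. In the proofs we assume $\Sigma=I$, since invertible linear maps do not change $\Delta(Z)$.

The \emph{order} $R\le\infty$ of $Z$ is the dimension of the span of the functions $G(\cdot+t)v$ on $(0,\infty)$, where $t\ge0$ and $v\in\re^d$. We use the following facts from realization theory \cite{lp,kailath}. The order is finite if and only if $f$ is rational. In that case $f$ has McMillan degree $2R$, and $R$ is the least dimension of a stationary Ornstein--Uhlenbeck process
\begin{equation}\label{eq:OU}
dY_t=\beta Y_t\,dt+\sqrt\alpha\,dW_t
\end{equation}
such that $Z=CY$ in law for some matrix $C$. The McMillan degree is the sum of the degrees of all poles, including the one at infinity, and it is invariant under matrix inversion.

Fix $\delta$. A centered Gaussian family $(\zeta_1,\dots,\zeta_n)$, with $\zeta_j\in\re^{d_j}$ and covariance $\mathbf G$, is called \emph{admissible} if \eqref{eq:LT} holds for some random matrices in $S_{d_1}^+,\dots,S_{d_n}^+$. A positive definite quadratic form $P(y_1,\dots,y_n)$, $y_j\in\re^{d_j}$, is called admissible if the family with density proportional to $e^{-P/2}$ is. The next three lemmas are proved in Appendix \ref{appa}.

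\begin{lemma}\label{lem:closed}
Limits in law of admissible families are admissible. If $(\zeta_j)_j$ is admissible, so is every finite family $(L_i\zeta_{j(i)})_i$ with matrices $L_i$.
\end{lemma}

\begin{lemma}\label{lem:span}
Let $\zeta$ be standard normal in $\re^r$, and let $(L_j\zeta)_j$ be admissible. If the entries of the matrices $L_j\zeta\zeta^\top L_j^\top$ span all quadratic forms in $\zeta$, then $\delta\in\Lambda_r$.
\end{lemma}

For a compact interval $K$, let $\cH_K$ be the space of $\re^d$-valued functions in $H^s$ with support in $K$, and put
\[
\cQ(N)=\frac1{2\pi}\int\hat N(\lambda)^*q(\lambda)\hat N(\lambda)\,d\lambda .
\]
A \emph{potential} is a quadratic form $\int N^\top VN\,dt+\sum_jN(t_j)^\top u_jN(t_j)$, with a finite sum, $V\in L^1(K;S_d)$ and $u_j\in S_d$. No signs are prescribed.

\begin{lemma}\label{lem:tilt}
Let $Z$ be regular and $\delta\in\Delta(Z)$. Let $\cV\subset\cH_K$ be defined by constraints $N(t)\in E_t$, $t\in K$, with subspaces $E_t\subset\re^d$. Let $\cF$ be the sum of $\cQ$ and a potential, and suppose that $\cF$ is coercive on $\cV$ for the $H^s$-norm. If $\xi(N)=(L_1N(t_1),\dots,L_nN(t_n))$ is surjective on $\cV$, then the form
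\[
y\mapsto\min\{\cF(N)\mid N\in\cV,\ \xi(N)=y\}
\]
is admissible.
\end{lemma}

\section{Main Result and Proof}

\begin{theorem}\label{th:main}
Let $d\ge2$, and let $Z$ be regular of index $H$ and of order $R\le\infty$. Suppose that $H\notin\{\frac32,\frac52,\dots\}$ or $R=\infty$. Then
\[
\Delta(Z)=\Lambda_R .
\]
Every Wishart process of non-integer degree over $Z$ has the law of $C\widetilde XC^\top$, where $\widetilde X$ is an affine process on $S_R^+$.
\end{theorem}

\begin{proof}
The case $R=\infty$ is Theorem \ref{th:infinite} below. So let $R<\infty$.

\emph{Existence.} Write $Z=CY$ as in \eqref{eq:OU}, and let $\delta\ge R-1$. By \cite[Theorem 2.4]{cfmt} there is an affine diffusion $\widetilde X$ on $S_R^+$ with diffusion coefficient $\alpha$, constant drift $\delta\alpha$ and linear drift $x\mapsto\beta x+x\beta^\top$. Its Riccati equations give
\[
\E_xe^{-\tr(u\widetilde X_t)}=e^{-\delta\phi(t,u)-\tr(\psi(t,u)x)},
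\]
with $\phi,\psi$ independent of $\delta$. Start $\widetilde X$ in the central Wishart law of degree $\delta$ and scale $\E Y_0Y_0^\top$. By the Markov property, each joint Laplace transform of $\widetilde X$ is the $\delta$-th power of a positive function that does not depend on $\delta$. For $\delta=R$ the process is a sum of squares of independent copies of $Y$ \cite{bru}, which identifies this function. Thus $\widetilde X$ is stationary, and $C\widetilde XC^\top$ satisfies \eqref{eq:LT}. Hence $\Lambda_R\subset\Delta(Z)$, for any $H$.

\emph{The form $\cQ$.} Now let $\delta\in\Delta(Z)$. Since $f$ is rational and positive at both ends of the real line, $2H+1$ is an even integer. Our hypothesis gives $H=\frac12$ and $s=1$. The rational function $q$ is Hermitian, satisfies $q(-\lambda)=\overline{q(\lambda)}$, and has no real poles. Therefore
\[
q(\lambda)=(i\lambda-A)^*(i\lambda-A)+A_0+q_0(\lambda),
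\]
with $A$ real and antisymmetric, $A_0\in S_d$ and $q_0(\infty)=0$. Let $J$ be the inverse Fourier transform of $q_0$. It is bounded, and $J(-t)=J(t)^\top$. Up to a potential, $\cQ(N)$ equals
\begin{equation}\label{eq:Q}
\int|\dot N-AN|^2dt+\cJ(N),\qquad \cJ(N)=\iint N(t)^\top J(t-t')N(t')\,dt\,dt'.
\end{equation}
The pole of $q$ at infinity has degree $2d$. So $q_0$ has degree $2r$, where $r=R-d$, and each open half-plane carries half of it. If $r=0$, Gindikin's theorem for $X_0$ finishes the proof. Otherwise
\begin{equation}\label{eq:J}
J(t)=C_1e^{Ft}C_2,\qquad t>0,
\end{equation}
where $F$ is a stable real $r\times r$ matrix and the realization is minimal.

Let $I_j=[j-1,j]$, $m_j\in L^2(I_j;\re^{d\times d})$ and $y_j\in\re^d$. For $i<j$, the term of $\cJ(\sum_jm_jy_j)$ that couples $y_i$ and $y_j$ is $2y_j^\top\mathsf a_j\mathsf b_iy_i$, where
\begin{equation}\label{eq:ab}
\mathsf a_j=\int m_j(t)^\top C_1e^{Ft}\,dt,\qquad \mathsf b_j=\int e^{-Ft}C_2m_j(t)\,dt .
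\end{equation}
The pair $(\mathsf a_j,\mathsf b_j)$ can be prescribed freely. Indeed, arguing column by column, the alternative is a relation $C_1e^{Ft}v+C_2^\top e^{-F^\top t}w=0$ on $I_j$ with $(v,w)\ne0$. The exponents of the two summands lie in opposite half-planes, so both summands vanish. Minimality then gives $v=w=0$.

\emph{Recovering the hidden state.} Let $E_{al}$ be the $d\times r$ matrix units. Choose a sequence $M_0,\dots,M_p$ whose even-indexed members are zero, and whose odd-indexed members run through all $E_{al}$ and all $E_{1l}+E_{2l'}$ with $l<l'$. Take the $\re^d$-valued variables $x_1,\dots,x_r,z_0,\dots,z_p$, in this order, and let $h\in\re^r$ consist of the first coordinates of $x_1,\dots,x_r$. For $\tau>0$ consider the positive definite form
\[
P_\tau=\sum_{i=1}^p\big|z_i-z_{i-1}-(M_i-M_{i-1})h\big|^2+\tau\Big(|z_0|^2+\sum_{l=1}^r|x_l|^2\Big).
\]
Each matrix $(M_i-M_{i-1})^\top(M_i-M_{i-1})$ is diagonal. So $P_\tau$ is the sum of $\sum_i|z_i-z_{i-1}|^2$, of terms $2z_i^\top T_ih$ with $d\times r$ matrices $T_i$, and of terms that involve a single variable. Prescribe $(\mathsf a,\mathsf b)=(0,E_{1l}^\top)$ for $x_l$ and $(\mathsf a,\mathsf b)=(T_i,0)$ for $z_i$. Then the couplings produced by $\cJ$ are exactly the terms $2z_i^\top T_ih$. By Lemma \ref{lem:chain} below, $P_\tau$ is admissible.

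Multiply the corresponding Gaussian family by $\sqrt\tau$ and let $\tau\to0$. By Lemma \ref{lem:closed}, the family
\[
h_1,\dots,h_r,\quad z_0+M_0h,\ \dots,\ z_0+M_ph
\]
is admissible, where $(z_0,h)$ is standard normal in $\re^R$. Its squares include the $h_l^2$ and the entries of $z_0z_0^\top$. From $(z_{0,a}+h_l)^2$ we then obtain $z_{0,a}h_l$, and from $(z_{0,1}+h_l)(z_{0,2}+h_{l'})$ we obtain $h_lh_{l'}$. Lemma \ref{lem:span} gives $\delta\in\Lambda_R$. The last assertion follows, because \eqref{eq:LT} determines the law.
\end{proof}

It remains to prove the lemma just used. It starts from the classical completion of the square by a Riccati equation. This allows any symmetric linear drift, and products of the resulting flows include rotations.

\begin{lemma}\label{lem:chain}
Let $d\ge2$ and $\delta\in\Delta(Z)$, and let $\cQ$ be as in \eqref{eq:Q}. Let $m_j\in L^2(I_j;\re^{d\times d})$, $\kappa_j\ge0$ and $D_j\in S_d$. If the form
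\[
P(y)=\sum_{j=1}^{n-1}\kappa_j|y_{j+1}-y_j|^2+\cJ\Big(\sum_{j=1}^nm_jy_j\Big)+\sum_{j=1}^ny_j^\top D_jy_j,\qquad y_j\in\re^d,
\]
is positive definite, then it is admissible.
\end{lemma}

\begin{proof}
Let $K=[0,n]$. By Lemma \ref{lem:closed} we may assume that all $\kappa_j>0$, and that $m_j=e^{At}\mu$ on $I_j$ for a step function $\mu$ vanishing near the integers. Put $y_0=y_{n+1}=0$ and $\kappa_0=\kappa_n=1$. After changing $D_1$ and $D_n$, we let the first sum run over $0\le j\le n$.

\emph{A change of frame.} Let $O$ be a $1$-periodic step function that spends equal time at each diagonal matrix with entries $\pm1$ and determinant $1$. Since $d\ge2$, its mean is zero. For small $\theta>0$ and $0\le j\le n$, choose an interval $B_j\subset K$ of length $\theta$ containing $j$. For $k\in\mathbb N$ put
\[
\Phi_k^0(t)=\begin{cases}\sqrt{\kappa_j\theta}\,I,&t\in B_j,\\ \theta^{-1}O(kt)+\mu(t),&t\notin\bigcup_jB_j.\end{cases}
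\]
These step functions take their values in a finite set that does not depend on $k$ and consists of matrices of positive determinant.

The symmetric matrices generate the Lie algebra of all $d\times d$ matrices. So each matrix of positive determinant is a finite product of exponentials of symmetric matrices. Hence any two such matrices are joined by a smooth path $\Phi$, constant near its ends, with $\dot\Phi\Phi^{-1}$ symmetric. Fix one such path for each pair of values, and replace each jump of $\Phi_k^0$ by a fast copy of it. We obtain smooth functions $\Phi_k$ such that $S_k=\dot\Phi_k\Phi_k^{-1}$ is symmetric and $\Phi_k-\Phi_k^0\to0$ in measure. For fixed $\theta$, both $\Phi_k$ and $\Phi_k^{-1}$ are bounded uniformly in $k$.

Write $N\in\cH_K$ as $N=e^{At}M$ with $M=\Phi_k\Psi$. Integration by parts gives
\[
\cE_k(\Psi):=\int|\Phi_k\dot\Psi|^2=\int|\dot M-S_kM|^2=\int|\dot N-AN|^2+\int M^\top(\dot S_k+S_k^2)M .
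\]
Put $\xi_j=\Psi(j-\frac12)$ for $1\le j\le n$. Then
\[
\cF_k=\cE_k(\Psi)+\cJ(e^{At}\Phi_k\Psi)+\sum_j\xi_j^\top D_j\xi_j
\]
is the sum of $\cQ(N)$ and a potential. Below, constants do not depend on $\theta$ or $k$, and $k$ is large in terms of $\theta$.

\emph{The local part.} The minimum of $\cE_k$ under the constraint $\xi=y$ is
\[
\sum_{j=0}^n(y_{j+1}-y_j)^\top\mathsf R_j^{-1}(y_{j+1}-y_j),\qquad \mathsf R_j=\int_{[j-\frac12,j+\frac12]\cap K}(\Phi_k^\top\Phi_k)^{-1}dt .
\]
Here $\mathsf R_j=\kappa_j^{-1}I+O(\theta^2)$. Let $\cE_k^0(\Psi)\ge0$ be the excess of $\cE_k(\Psi)$ over this minimum at $y=\xi(\Psi)$. It vanishes at one point of each fiber of $\xi$.

\emph{The nonlocal part.} We claim that
\begin{equation}\label{eq:weak}
\Big|\cJ(e^{At}\Phi_k\Psi)-\cJ\Big(\sum_jm_j\xi_j\Big)\Big|\le c\,\theta\,\cE_k(\Psi).
\end{equation}
Fix $\theta$ and take any sequence with $\cE_k(\Psi_k)\le1$. It is bounded in $H^1$, so every subsequence has a further subsequence that converges uniformly to some $\Psi$. By the Cauchy--Schwarz inequality,
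\[
|\Psi_k(t)-\Psi_k(t')|^2\le\int_{t'}^t\|\Phi_k^{-1}\|^2,\qquad t'<t .
\]
Hence $|\Psi|\le c$, and $|\Psi-\xi_j(\Psi)|\le c\theta$ on $I_j\setminus(B_{j-1}\cup B_j)$. As $O$ has mean zero, $\Phi_k\Psi_k$ converges weakly in $L^2(K)$ to
\[
\Big(\mu+\sum_j\sqrt{\kappa_j\theta}\,1_{B_j}I\Big)\Psi .
\]
This function is within $c\theta$ of $\sum_j1_{I_j}\mu\,\xi_j(\Psi)$ in $L^2(K)$. The form $\cJ$ has a bounded kernel, so it is continuous along weakly convergent sequences. This proves \eqref{eq:weak} for large $k$.

\emph{Conclusion.} Since $P$ is positive definite, $\cE_k\le c(\cE_k^0+P(\xi))$. The two preceding steps therefore give
\[
(1-c\theta)\big(\cE_k^0+P(\xi)\big)\le\cF_k\le(1+c\theta)\big(\cE_k^0+P(\xi)\big).
\]
For small $\theta$ the form $\cF_k$ is thus coercive, and Lemma \ref{lem:tilt} yields an admissible form between $(1-c\theta)P$ and $(1+c\theta)P$. Let $\theta\to0$ and apply Lemma \ref{lem:closed}.
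\end{proof}

\subsection{Corners of Affine Processes}
Consider the parameters $\alpha\in S_n^{++}$ and $\beta$ of a Wishart process on $S_n^+$, with $\beta$ stable. Let $Y$ be the stationary solution of \eqref{eq:OU}, and put $\Pi=\E Y_0Y_0^\top$.

\begin{corollary}\label{cor:corner}
Let $C$ be a $d\times n$ matrix of rank $d\ge2$. If $(C,\beta)$ is observable and $(\beta,\Pi C^\top)$ is controllable, then $\Delta(CY)=\Lambda_n$.
\end{corollary}

\begin{proof}
The spectral density $C(i\lambda-\beta)^{-1}\alpha(-i\lambda-\beta^\top)^{-1}C^\top$ is rational and positive definite on $\re$, and it is asymptotic to $\lambda^{-2}C\alpha C^\top$. So $CY$ is regular of index $\frac12$. The hypotheses say that $G(t)=Ce^{\beta t}\Pi C^\top$, $t>0$, is a minimal realization. Hence $R=n$.
\end{proof}

For fixed $C$, the hypotheses hold for all $(\alpha,\beta)$ outside a proper algebraic set. They hold, for instance, if $\alpha=I$, $\beta$ is symmetric, and some row of $C$ is cyclic for $\beta$. So for generic parameters and a non-integer $\delta<n-1$, the affine transform formula does not even define the upper left $2\times2$ corner as a process.

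\section{Processes of infinite order}\label{sec:infinite}

Lemma \ref{lem:chain} uses the Brownian form $\int|\dot N|^2$, which is not available for general $H$. Its replacement confines $N$ to a line that turns at a high frequency $\omega$. Because $|\lambda|^{2s}$ is strictly convex, the turning configuration is stable, much like the twisted states of oscillator rings \cite{wsg}. A small non-oscillating perturbation of it then determines all interactions at a distance.

\begin{theorem}\label{th:infinite}
Let $d\ge2$, and let $Z$ be regular of any index $H>0$. If $R=\infty$, then $\Delta(Z)=\mathbb N_0$.
\end{theorem}

Together with the existence part of the proof of Theorem \ref{th:main}, this gives:

\begin{corollary}\label{cor:rational}
Let $d\ge2$, and let $Z$ be regular. A Wishart process of some non-integer degree over $Z$ exists if and only if $Z$ is, in law, a linear image of a finite-dimensional stationary Ornstein--Uhlenbeck process.
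\end{corollary}

Let $J$ now be the restriction to $\re\setminus\{0\}$ of the inverse Fourier transform of the tempered distribution $q$. It is real analytic. Indeed, the part of $q$ on $[-\lambda_1,\lambda_1]$ contributes an entire function. For $t>0$ and large $\lambda_1$, the integral of $e^{i\lambda t}q(\lambda)$ over $(\lambda_1,\infty)$, taken with a factor $e^{-\varepsilon\lambda}$, can be turned onto the ray $\lambda_1+e^{i\vartheta/2}\re_+$. There it converges exponentially, also for $\varepsilon=0$. The integral over $(-\infty,-\lambda_1)$ is its complex conjugate, and $J(-t)=J(t)^\top$.

\begin{proposition}\label{prop:wells}
Let $d\ge2$, let $Z$ be regular, and let $\delta\in\Delta(Z)$. Let $I_1,\dots,I_n$ be disjoint compact intervals and $m_j\in L^2(I_j;\re^d)$. Then every positive definite $n\times n$ matrix $P$ with
\begin{equation}\label{eq:coupling}
P_{ij}=\iint m_j(t)^\top J(t-t')m_i(t')\,dt\,dt',\qquad i\ne j,
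\end{equation}
is admissible as a form in $n$ scalar variables.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:wells}}
We first treat a single interval.

\begin{lemma}\label{lem:well}
Let $K$ be a compact interval with midpoint $t_0$, let $m\in L^2(K;\re^d)$, and let $\eta>0$. There are a smooth function $\nu:\re\to\re^d\setminus\{0\}$, a functional $\xi(N)=\ell^\top N(t_0)$, and a form $\cE$ equal to $\cQ$ plus a potential, with the following properties on $\cV=\{N\in\cH_K\mid N(t)\in\re\nu(t)\text{ for all }t\}$:
\begin{enumerate}
\item $\cE\ge0$, and $\cE$ vanishes at some $N$ with $\xi(N)=1$;
\item $\cE+\xi^2$ is coercive;
\item $\|N-\xi(N)m\|_{H^{-1}}\le\eta\,(\cE(N)+\xi(N)^2)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_\infty$ be the tent function on $K$ with $g_\infty(t_0)=1$. Choose an $\re^d$-valued trigonometric polynomial $\mu$ with $\|\mu g_\infty-m\|_{L^2}<\eta/2$. For large $\omega$ put
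\[
\nu=e_\omega+\varepsilon\mu,\quad e_\omega(t)=(\cos\omega t,\sin\omega t,0,\dots,0)^\top,\quad \varepsilon=\omega^{-1/2},\quad \kappa=\omega^{2s-2}.
\]
All limits refer to $\omega\to\infty$. Since $s>\frac12$, we have $\varepsilon^2/\kappa\to0$. The elements of $\cV$ are the functions $\nu\varphi$ with real $\varphi\in H^s$ supported in $K$. For these define
\[
p_\omega(x)=x^2(\omega+|x|)^{2s-2},\qquad\|\varphi\|_\omega^2=\kappa^{-1}\int p_\omega|\hat\varphi|^2dx .
\]
Uniformly in $\omega\ge1$,
\begin{equation}\label{eq:norms}
\begin{gathered}
\|\varphi\|_{H^{s\wedge1}}\le c\|\varphi\|_\omega,\qquad\|\varphi\|_{H^s}^2\le c(1+\kappa)\|\varphi\|_\omega^2,\\
\|e_\omega\varphi\|_{H^{-1}}\le c\,\omega^{-1}\|\varphi\|_\omega .
\end{gathered}
\end{equation}
To see this, note that $|\hat\varphi|^2\le|K|\,\|\varphi\|_{L^2}^2$. So a fixed neighborhood of $x=0$ carries at most half of $\int|\hat\varphi|^2$. The first two bounds then follow by comparing weights. The third uses in addition that $p_\omega(x)/\kappa\ge\omega^2/c$ for $|x|\ge\omega/2$.

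\emph{Subtracting a potential.} Write $q=|\lambda|^{2s}I+\rho+\rho_0$ with
\[
\rho(\lambda)=\chi(\lambda/L)\big(q(\lambda)-|\lambda|^{2s}I\big).
\]
Here $\chi$ is smooth and even, vanishes on $[-1,1]$, and equals $1$ outside $[-2,2]$. By regularity and Cauchy's estimates, $|\rho^{(j)}(\lambda)|\le\gamma_L|\lambda|^{2s-j}$ for $j\le2$, where $\gamma_L\to0$ as $L\to\infty$. The function $\rho_0$ is integrable and has compact support. Its contribution to $\cQ(\nu\varphi)$ is therefore at most
\[
c_L\|\nu\varphi\|_{H^{-1}}^2\le c\,c_L\,\varepsilon^2\|\varphi\|_\omega^2
\]
in modulus. We let $L\to\infty$ so slowly that $c_L\varepsilon^2/\kappa\to0$.

Write $\nu=\sum_av_ae^{iat}$. A symbol $k$ contributes to $\cQ(\nu\varphi)$ the sum over all pairs $(a,b)$ of
\[
\frac1{2\pi}\int v_b^*k(\lambda)v_a\,w_{ab}(\lambda)\,d\lambda,\qquad w_{ab}(\lambda)=\hat\varphi(\lambda-a)\overline{\hat\varphi(\lambda-b)} .
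\]
Since $\varphi$ is real, $w_{ab}(a+b-\lambda)=w_{ab}(\lambda)$. With the second difference $D_k$ of Appendix \ref{appb}, the term for $(a,b)$ thus equals
\begin{equation}\label{eq:split}
\frac1{4\pi}\int v_b^*D_k(\lambda;a,b)v_a\,w_{ab}(\lambda)\,d\lambda+\frac12v_b^*\big(k(a)+k(b)\big)v_a\int e^{i(a-b)t}\varphi^2dt .
\end{equation}
Take $k=|\lambda|^{2s}I+\rho$. Sum the second terms in \eqref{eq:split} over all pairs with $|a|=\omega$ or $|b|=\omega$. The result is $\int V\varphi^2$ with $V$ real. This is a potential, because $\varphi^2=|N|^2/|\nu|^2$. Let $B(\varphi)=\cQ(\nu\varphi)-\int V\varphi^2$. Apart from the contribution of $\rho_0$, it consists of the following terms.
\begin{itemize}
\item The pairs with $|a|,|b|<\omega$ give at most $c\varepsilon^2\|\varphi\|_{H^s}^2$ in total.
\item The pairs with exactly one frequency $\pm\omega$ give at most $c\varepsilon\kappa\|\varphi\|_\omega^2$, by Lemma \ref{lem:diff} and the Cauchy--Schwarz inequality.
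\item For $|a|=|b|=\omega$, the symbol $\rho$ gives at most $c\gamma_L\kappa\|\varphi\|_\omega^2$, for the same reason.
\item For $|a|=|b|=\omega$, the symbol $|\lambda|^{2s}I$ gives the main term. Here $|v_{\pm\omega}|^2=\frac12$ and $v_{-\omega}^*v_\omega=0$.
\end{itemize}
With \eqref{eq:norms} we obtain, uniformly in $\varphi$,
\begin{equation}\label{eq:B}
B(\varphi)=\frac1{2\pi}\int\sigma_\omega|\hat\varphi|^2dx+o(\kappa)\|\varphi\|_\omega^2,
\end{equation}
where $\sigma_\omega(x)=\frac12(|\omega+x|^{2s}+|\omega-x|^{2s})-\omega^{2s}$. By strict convexity $\sigma_1>0$ away from $0$. It is asymptotic to $s(2s-1)x^2$ at $0$ and to $|x|^{2s}$ at infinity. By homogeneity, $\sigma_\omega$ is comparable to $p_\omega$. Hence $B$ is comparable to $\kappa\|\cdot\|_\omega^2$, uniformly for large $\omega$.

\emph{The null vector.} Let $g$ minimize $B$ subject to $g(t_0)=1$. Comparison with a fixed test function gives $\|g\|_\omega\le c$. By \eqref{eq:norms}, the functions $g$ are precompact in the uniform norm. For smooth $\psi$ supported in the interior of $K\setminus\{t_0\}$ we have $B(g,\psi)=0$. Divide by $\kappa$, and use \eqref{eq:B} and $\sigma_\omega/\kappa\to s(2s-1)x^2$. By dominated convergence, every limit point of $g$ is orthogonal to $\psi''$. So it is affine on both halves of $K$, and $g\to g_\infty$ uniformly.

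Now put $\tilde\varphi=\varphi-\varphi(t_0)g$ and
\[
\xi(\nu\varphi)=\varepsilon\varphi(t_0),\qquad\cE(\nu\varphi)=B(\varphi)-B(g)\varphi(t_0)^2=B(\tilde\varphi).
\]
Properties (1) and (2) follow at once. For (3) write
\[
\nu\varphi-\xi m=e_\omega\varphi+\varepsilon\mu\tilde\varphi+\xi\,(\mu g-m).
\]
We have $\|\tilde\varphi\|_\omega\le c\sqrt{\cE/\kappa}$ and $\|\varphi\|_\omega\le c|\xi|/\varepsilon+\|\tilde\varphi\|_\omega$. So \eqref{eq:norms} gives
\[
\|\nu\varphi-\xi m\|_{H^{-1}}\le\Big(\frac c{\omega\varepsilon}+\|\mu g-m\|_{L^2}\Big)|\xi|+\frac{c\,\varepsilon}{\sqrt\kappa}\sqrt{\cE}.
\]
This proves (3) for large $\omega$.
\end{proof}

Apply the lemma to each pair $(I_j,m_j)$, which gives $\cV_j$, $\xi_j$ and $\cE_j$. The space $\bigoplus_j\cV_j$ is defined by pointwise constraints. On it, the form
\[
\cF\Big(\sum_jN_j\Big)=\sum_j\big(\cE_j(N_j)+P_{jj}\xi_j^2\big)+\sum_{i\ne j}\cQ(N_j,N_i)
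\]
is $\cQ$ plus a potential. For $i\ne j$, the bilinear form $\cQ(N_j,N_i)$ has the kernel $J(t-t')$, which is smooth near $I_j\times I_i$. So it is bounded in the $H^{-1}$-norms. By (3) and \eqref{eq:coupling}, it differs from $P_{ij}\xi_i\xi_j$ by at most $c\eta\sum_l(\cE_l+\xi_l^2)$, with $c$ independent of $\eta\le1$.

Hence $\cF$ lies between $1-c\eta$ and $1+c\eta$ times $\sum_j\cE_j+\xi^\top P\xi$. By (1), (2) and Lemma \ref{lem:tilt}, for small $\eta$ there is an admissible form between $(1-c\eta)P$ and $(1+c\eta)P$. Letting $\eta\to0$ proves the proposition.\qed

\subsection{Proof of Theorem \ref{th:infinite}}
Let $K$ be a compact interval of positive length. For $m\in L^2(K;\re^d)$, the function $J*m$ is analytic to the right of $K$. We claim that these functions form an infinite-dimensional space.

Otherwise that space contains $J(\cdot-t')v$ for all interior points $t'$ of $K$ and all $v$, and hence also all derivatives of these functions. Then some nonzero scalar differential operator $p(\partial)$ with constant coefficients annihilates $J$ on a half-line, and by analyticity on $(0,\infty)$. So $p(\partial)p(-\partial)$ maps the inverse Fourier transform of $q$ to a distribution supported at $0$. This makes $q$ rational, contrary to $R=\infty$.

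Now let $\delta\in\Delta(Z)$, and let $P$ be any positive definite $n\times n$ matrix. Take $I_j=[2j,2j+1]$. We choose $m_1,\dots,m_n$ in turn, so that \eqref{eq:coupling} holds and the functions $J*m_i$ stay linearly independent to the right of the intervals used so far. Suppose $m_1,\dots,m_{j-1}$ are chosen. By analyticity, the $J*m_i$ with $i<j$ are independent on $I_j$. So the equations \eqref{eq:coupling} with $i<j$ define a nonempty affine set of functions $m_j$, of finite codimension. By the claim, it contains an $m_j$ for which $J*m_j$ is independent of the earlier functions.

By Proposition \ref{prop:wells}, $P$ is admissible. By Lemma \ref{lem:closed}, so is every finite centered Gaussian family of scalars. Apply Lemma \ref{lem:span} to the variables $\zeta_l+\zeta_{l'}$, $1\le l\le l'\le r$. It gives $\delta\in\Lambda_r$ for every $r$, that is, $\delta\in\mathbb N_0$.\qed

\begin{remark}\rm
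\begin{itemize}
\item One regular case is not settled exactly, namely $R<\infty$ with $H\in\{\frac32,\frac52,\dots\}$. There we have proved $\Lambda_R\subset\Delta(Z)$, but we do not know whether equality holds.
\item Definition \ref{def:regular} excludes spectral densities that decay faster than every power, such as that of the squared exponential covariance. We make no claim about them.
\end{itemize}
\end{remark}

\subsection{Examples with independent components}
Let $Z$ have $d$ independent components with a common scalar covariance.

For the covariance $\sum_{l=1}^kc_le^{-a_l|t|}$, with $c_l>0$ and distinct $a_l>0$, we have $H=\frac12$ and $R=kd$. So $\Delta(Z)=\Lambda_{kd}$ for $d\ge2$. Each further time scale raises the threshold by $d$. The case \eqref{eq:example} shows that this fails for $d=1$.

The Mat\'ern covariance has spectral density $(1+\lambda^2)^{-H-1/2}$ and is regular of index $H$. For $d\ge2$ it admits a non-integer degree if and only if $H\in\{\frac12,\frac32,\dots\}$. For $H\le\frac12$, the function $(1+\lambda^2)^{H+1/2}$ is the exponent of a killed relativistic stable process or Brownian motion, so \cite{ek} applies when $d=1$. Thus for $0<H\le\frac12$,
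\[
\Delta(Z)=\begin{cases}[0,\infty),&d=1,\\ \mathbb N_0\cup[d-1,\infty),&d\ge2,\ H=\frac12,\\ \mathbb N_0,&d\ge2,\ H<\frac12.\end{cases}
\]

\appendix

\section{Operations that preserve the degree}\label{appa}
Passing to resolvents of the covariance is standard for scalar permanental vectors \cite{vj}. The spanning argument of Lemma \ref{lem:span} is the one in \cite{ss,branden}. We give proofs in the form needed here.

\begin{proof}[Proof of Lemma \ref{lem:closed}]
The first assertion follows from the continuity theorem for Laplace transforms. For the second, use the matrices $L_iX_{j(i)}L_i^\top$ and the identity $\det(I+AB)=\det(I+BA)$.
\end{proof}

For an admissible family, \eqref{eq:LT} extends to the convex open set
\[
\Omega=\{U\text{ symmetric and block diagonal}\mid I+\mathbf G^{1/2}U\mathbf G^{1/2}\text{ is positive definite}\}.
\]
Indeed, restrict both sides to the segment from a positive definite $U_0$ to a point $U\in\Omega$. The left side becomes the Laplace transform of a positive measure on $\re$. It agrees near $U_0$ with the right side, which is analytic along the whole segment. By the Pringsheim--Landau theorem, a finite endpoint of the interval of convergence is a singularity. So the two sides agree at $U$.

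Tilting the law of $(X_j)$ by $\exp(-\frac12\sum_j\tr(u_jX_j))$ now shows that the covariance
\begin{equation}\label{eq:resolvent}
(I+\mathbf GU)^{-1}\mathbf G,\qquad U\in\Omega,
\end{equation}
is admissible as well.

\begin{proof}[Proof of Lemma \ref{lem:span}]
By hypothesis there are linear maps $u\mapsto u_j(u)$ with $\sum_jL_j^\top u_j(u)L_j=u$ for all $u\in S_r$. Define a random $W\in S_r$ by $\tr(uW)=\sum_j\tr(u_j(u)X_j)$. For $u\in S_r^+$, the matrix $\diag(u_j(u))$ lies in $\Omega$, and
\[
\E e^{-\tr(uW)/2}=\det(I+u)^{-\delta/2}\le1 .
\]
Taking $u=\tau vv^\top$ with $\tau\to\infty$ shows that $W\in S_r^+$ almost surely. Now apply Gindikin's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
Call a reproducing kernel Hilbert space of $\re^d$-valued functions admissible if its kernel is an admissible covariance on every finite set of times. The space $\cH$ of $Z$ is admissible. It consists of the functions $N$ with $\hat N\in L^1$ and $\cQ(N)<\infty$, and $\cQ$ is its squared norm. By regularity, its functions that vanish outside $K$ are exactly those of $\cH_K$. On them the two norms are equivalent, by the closed graph theorem.

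Add $\sum_jN(t_j)^\top u_jN(t_j)$ to the squared norm of an admissible space. If the new form is coercive, then $U\in\Omega$, and on any finite set containing the $t_j$ the new kernel is \eqref{eq:resolvent}. So this operation preserves admissibility.

Adding $\tau|LN(t)|^2$ and letting $\tau\to\infty$ imposes the constraint $LN(t)=0$. As $\cH$ is separable, countably many such constraints define $\cV$. The projections onto a decreasing sequence of closed subspaces converge strongly, so the kernels converge. Hence $(\cV,\cQ)$ is admissible.

The unit ball of $\cV$ is bounded and equicontinuous, since $s>\frac12$. So every potential is a limit, uniformly on that ball, of finite sums of point potentials. The approximating forms are eventually coercive, and their kernels converge. Hence $(\cV,\cF)$ is admissible. Finally, the covariance of $\xi$ in this space is the inverse of the form in the statement, and Lemma \ref{lem:closed} applies.
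\end{proof}

\section{An inequality for second differences}\label{appb}

For a matrix-valued function $k$ put
\[
D_k(\lambda;a,b)=k(\lambda)+k(a+b-\lambda)-k(a)-k(b).
\]

\begin{lemma}\label{lem:diff}
Let $s>\frac12$. Let $k$ be continuous on $\re$ and $C^2$ away from $0$, with $|k^{(j)}(\lambda)|\le\gamma|\lambda|^{2s-j}$ for $j=0,1,2$. If $\max(|a|,|b|)=\omega>0$, then
\[
|D_k(\lambda;a,b)|\le c_s\,\gamma\sqrt{p_\omega(\lambda-a)\,p_\omega(\lambda-b)} .
\]
\end{lemma}

\begin{proof}
By scaling and symmetry, assume $\gamma=\omega=|a|=1$. Put $x=\lambda-a$, $y=\lambda-b$ and $z=\max(|x|,|y|)$. Note that $|x-y|\le2$.

If $z\le\frac14$, then $D_k=\int_0^x\int_0^yk''(\lambda-u-v)\,dv\,du$. The argument of $k''$ stays within $\frac12$ of $a$, so $|D_k|\le c|xy|$.

If $\frac14<z\le4$, we use that $k$ is Lipschitz on bounded sets, because $2s>1$. This gives $|D_k|\le c\min(|x|,|y|)\le4c|xy|$.

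If $z>4$, then both $|x|$ and $|y|$ are at least $z/2$, and $|D_k|\le cz^{2s}$.

In each case the claimed bound follows.
\end{proof}

\end{document}
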